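\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\re}{Re}

\title{A short proof of Tabachnikov's theorem on\\
three-periodic dual billiard trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tabachnikov showed that the dual billiard about a smooth closed strictly
convex hypersurface in $\R^{2m}$ has at least $2m$ trajectories of period 3,
and that this bound is attained. We derive both statements from one
elementary fact: a triangle of positive symplectic area has a non-zero first
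Fourier coefficient.
\end{abstract}

\section{Introduction and formulation of results}

A dual, or outer, billiard is played in the exterior of a plane oval. A point
moves along a tangent line to the oval and stops when the point of tangency
is the midpoint of its path. The system became widely known through Moser's
article \cite{Mo}, and Tabachnikov extended it to linear symplectic spaces,
see \cite{Ta1}.

To describe the extension, identify $\R^{2m}$ with $\C^m$. The scalar product
and the symplectic form are
\[
u\cdot v=\re\sum_j u_j\bar v_j,\qquad \omega(u,v)=(iu)\cdot v .
\]
Let $M\subset\C^m$ be a smooth closed strictly convex hypersurface, and let
$\nu(p)$ be its outward unit normal at $p$. The vector $i\nu(p)$ spans the
characteristic line at $p$, that is, the kernel of $\omega$ on $T_pM$.

\begin{definition}
The \emph{dual billiard map} $T$ takes $z$ to $z'$ if $p=(z+z')/2$ lies on
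$M$ and $z'-z$ is a positive multiple of $i\nu(p)$.
\end{definition}

This rule defines a transformation of the exterior of $M$ \cite{Ta1}. A
\emph{3-periodic trajectory} is a triple $(z_1,z_2,z_3)$ with
$Tz_k=z_{k+1}$, the index being read modulo 3. Triples that differ only in
the order of their points are counted once. Since $T$ has no fixed points,
the reverse of a trajectory is not a trajectory, so it is enough to identify
cyclic shifts.

We give a new proof of the main result of \cite{Ta2}.

\begin{theorem}[Tabachnikov]\label{main}
The dual billiard map of any smooth closed strictly convex hypersurface in
$\R^{2m}$ has at least $2m$ distinct 3-periodic trajectories. For each
$m\ge1$, some such hypersurface has exactly $2m$.
\end{theorem}

Several later papers treat related questions. The midpoints of a 3-periodic
trajectory form an orbit of the symplectic billiard inside $M$, and Albers
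and Tabachnikov \cite{AT} give the bound $2m$ for that system in periods 3
and 4. Albers, Chavez Caliz and Tabachnikov find dual billiard orbits of
every odd period about arbitrary closed submanifolds \cite{ACT1}, and they
treat period 4 and other even periods of symplectic billiards by means of
Minkowski billiards \cite{ACT2}. For Theorem \ref{main} itself, we know of no
earlier simplification of the argument in \cite{Ta2}.

In that argument, the lower bound comes from the homotopy type of the space of
inscribed triangles whose symplectic area has a given sign. This space is
compared with a space of orthonormal frames, and the latter with a sphere,
each time by a gradient flow on a truncated manifold. Sharpness comes from a
first-order perturbation analysis of the periodicity equations near the round
sphere.

We replace both parts by a single observation, Lemma \ref{coef}. First, it
gives a formula for a retraction of the space of triangles onto a sphere, and
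the homotopy type is then not needed. Second, applied to the
\emph{difference} of two trajectories, it shows that a trajectory is
determined by its first Fourier coefficient. Hence, if $M$ is invariant under
a cube root of unity, then so is every 3-periodic trajectory. This reduces
the count to the critical points of one function on $M$, exactly and without
perturbation theory.

From \cite{Ta2} we keep the area function, the use of the lens space, the
idea of a symmetric example and, up to the choice of constants, the function
in Lemma \ref{func}. The proof of Lemma \ref{unique} is a monotonicity
argument of the kind used in saddle point reduction \cite{Am}. A planar
relative of Lemma \ref{sym}, for periodic orbits that fill an invariant curve
of a symmetric table, appears in the work of Bialy and Tsodikovich \cite{BT}.
The only results we quote are two classical facts about the
Lusternik--Schnirelmann category, stated below as (A) and (B).

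\section{Proofs}

Place the origin inside $M$. Strict convexity will be used in the form
\begin{equation}\label{conv}
\nu(p)\cdot(p-p')>0\qquad\text{for distinct } p,p'\in M.
\end{equation}
Let $\lambda=e^{2\pi i/3}$, so that
$\omega(u,\lambda u)=\frac{\sqrt3}{2}|u|^2$. The group $\Z_3$ acts on $\C^m$
by $u\mapsto\lambda u$, and on triangles $q=(q_1,q_2,q_3)\in(\C^m)^3$ by
$q\mapsto(q_2,q_3,q_1)$. Set
\[
F(q)=\sum_{k=1}^3\omega(q_k,q_{k+1}),\qquad
n_k(q)=i(q_{k-1}-q_{k+1}),\qquad
a(q)=\sum_{k=1}^3\lambda^{-k}q_k .
\]
Thus $F$ is twice the symplectic area, $n_k$ is the gradient of $F$ with
respect to $q_k$, and $a$ is the first Fourier coefficient. None of them
changes when the triangle is translated. The function $F$ is
$\Z_3$-invariant, and the map $a$ is equivariant. Expanding the products
gives, for each $k$,
\begin{equation}\label{area}
F(q)=n_k(q)\cdot(q_k-q_{k+1}),\qquad\text{and}\qquad
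2F(q)=\sum_{l=1}^3 n_l(q)\cdot q_l .
\end{equation}

Call $q\in M^3$ a \emph{billiard triangle} if $n_k(q)$ is a positive multiple
of $\nu(q_k)$ for $k=1,2,3$. We begin with the variational principle of
\cite{Ta1,Ta2}, keeping track of signs.

\begin{lemma}\label{var}
The 3-periodic trajectories correspond bijectively to the $\Z_3$-orbits of
billiard triangles. The billiard triangles are precisely the critical points
of $F$ on $M^3$ at which $F>0$.
\end{lemma}

\begin{proof}
The passage to midpoints $q_k=(z_k+z_{k+1})/2$ commutes with cyclic shifts
and has the inverse $z_k=q_k-q_{k+1}+q_{k+2}$. Since
$z_{k+1}-z_k=2i\,n_k(q)$, the first claim restates the definition of $T$.

A point $q\in M^3$ is critical if and only if $n_k(q)=t_k\nu(q_k)$ for some
real $t_1,t_2,t_3$. In this case \eqref{area} reads
$F(q)=t_k\,\nu(q_k)\cdot(q_k-q_{k+1})$. If $F(q)>0$, then every $t_k$ is
positive by \eqref{conv}. Conversely, if every $t_k$ is positive, then no
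$n_k(q)$ vanishes, so the vertices are distinct, and $F(q)>0$ by
\eqref{conv}.
\end{proof}

The next lemma concerns all triangles, whether inscribed in $M$ or not.

\begin{lemma}\label{coef}
If $F(q)>0$, then $a(q)\ne0$.
\end{lemma}

\begin{proof}
Suppose that $a(q)=0$, and translate so that $q_3=0$. Then
$q_2=-\lambda q_1$, and $F(q)=-\omega(q_1,\lambda q_1)\le0$.
\end{proof}

Let $U=\{q\in M^3: F(q)>0\}$, and let $S\subset\C^m$ be the unit sphere.

\begin{lemma}\label{retr}
There are continuous $\Z_3$-equivariant maps $s\colon S\to U$ and
$r\colon U\to S$ with $r\circ s=\mathrm{id}$.
\end{lemma}

\begin{proof}
Put $r=a/|a|$, which is defined on $U$ by Lemma \ref{coef}. Let $s(u)$ be the
triangle whose $k$-th vertex is the point $\rho_k\lambda^ku$, $\rho_k>0$, at
which the ray through $\lambda^ku$ meets $M$. Both maps are continuous and
equivariant, and
\[
F(s(u))=\tfrac{\sqrt3}{2}(\rho_1\rho_2+\rho_2\rho_3+\rho_3\rho_1)>0,\qquad
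a(s(u))=(\rho_1+\rho_2+\rho_3)\,u. \qedhere
\]
\end{proof}

Let $\cat X$ denote the least number of open sets, each contractible in $X$,
that cover $X$. We use the following facts.
\begin{itemize}
\item[(A)] If $g$ is a smooth function on a manifold $X$ without boundary and
all the sets $\{g\le c\}$ are compact, then $g$ has at least $\cat X$
critical points. This is the Lusternik--Schnirelmann theorem; see \cite{Pa}
or \cite[Chapter 1]{CLOT}. (Such a function is bounded below and satisfies
the Palais--Smale condition for any complete metric.)
\item[(B)] The lens space $L=S/\Z_3$, of dimension $2m-1$, has $\cat L=2m$;
see \cite{Kr,FH}.
\end{itemize}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
A triangle fixed by the shift has $F=0$. Hence $\Z_3$ acts freely on $U$, and
$V=U/\Z_3$ is a manifold. By Lemma \ref{retr}, $L$ is a retract of $V$, so
$\cat V\ge\cat L=2m$. The function $1/F$ on $V$ has compact sublevel sets,
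because $M^3$ is compact. By (A) it has at least $2m$ critical points, and by
Lemma \ref{var} these give distinct 3-periodic trajectories.
\end{proof}

\begin{remark}
In \cite{Ta2} the number $2m$ is obtained from the cohomological length of
$L$. This length has to be counted with weights, as in \cite{FH}, since a
non-zero product of classes of positive degree in $H^*(L;\Z_3)$ has at most
$m$ factors. For this reason we work with the category.
\end{remark}

We turn to sharpness. The main point is a uniqueness property, valid for
every $M$.

\begin{lemma}\label{unique}
Distinct billiard triangles $q$ and $q'$ have $a(q)\ne a(q')$.
\end{lemma}

\begin{proof}
The maps $n_k$ are linear, so the second identity in \eqref{area} gives
\[
2F(q-q')=\sum_{k=1}^3
\Big(n_k(q)\cdot(q_k-q_k')+n_k(q')\cdot(q_k'-q_k)\Big).
\]
By \eqref{conv}, each term with $q_k\ne q_k'$ is positive, and the other
terms vanish. Hence $F(q-q')>0$, and Lemma \ref{coef} yields
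$a(q)-a(q')=a(q-q')\ne0$.
\end{proof}

\begin{lemma}\label{sym}
If $\lambda M=M$, then the billiard triangles are exactly the triples
$(\lambda p,\lambda^2p,p)$, where $p\in M$ is a critical point of the
distance to the origin.
\end{lemma}

\begin{proof}
Let $q$ be a billiard triangle, and put $q_k'=\lambda^{-1}q_{k+1}$. Then
$\nu(q_k')=\lambda^{-1}\nu(q_{k+1})$ and $n_k(q')=\lambda^{-1}n_{k+1}(q)$, so
$q'$ is a billiard triangle too. Since $a(q')=a(q)$, Lemma \ref{unique} gives
$q'=q$. Thus $q_k=\lambda^kp$ for some $p\in M$.

For any triple of this form,
$n_k(q)=i(\lambda^{-1}-\lambda)q_k=\sqrt3\,q_k$. So it is a billiard triangle
if and only if the vector $p$ is an outward normal to $M$ at $p$. As the
origin is inside $M$, this means that $p$ is a critical point of the distance
to the origin.
\end{proof}

It remains to choose the distance function.

\begin{lemma}\label{func}
The $\Z_3$-invariant function
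\[
f(u)=\sum_{j=1}^m\Big(j\,|u_j|^2+\tfrac13\re\,(u_j^3)\Big)
\]
has exactly $6m$ critical points on $S$.
\end{lemma}

\begin{proof}
With the Lagrange multiplier written as $2\eta$, the critical point equations
are
\[
\bar u_j^{\,2}=2(\eta-j)\,u_j,\qquad j=1,\dots,m .
\]
If $u_j\ne0$, then $|\eta-j|=|u_j|/2$. Two non-zero coordinates would both
have modulus less than 1, so $\eta$ would be at distance less than $1/2$ from
two different integers, which is impossible. Hence exactly one coordinate
$u_j$ is non-zero, and $|u_j|=1$. Its equation becomes
$\bar u_j^{\,3}=2(\eta-j)$, which has a real solution $\eta$ if and only if
$u_j^3=\pm1$. This gives six points for each $j$.
\end{proof}

\begin{proof}[Proof of sharpness in Theorem \ref{main}]
Let $M=\{(1+\eps f(u))\,u: u\in S\}$. For small $\eps>0$ this smooth closed
hypersurface is $C^2$-close to $S$, so it has positive principal curvatures
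and is strictly convex. It satisfies $\lambda M=M$. In the parametrization by
$u\in S$, the distance to the origin is $1+\eps f$. By Lemmas \ref{sym} and
\ref{func} there are exactly $6m$ billiard triangles. They form $2m$ orbits
of $\Z_3$, so by Lemma \ref{var} there are exactly $2m$ trajectories of
period 3.
\end{proof}

\end{document}
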